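\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\K{\mathcal K}\def\U{\mathcal U}\def\V{\mathcal V}\def\HH{\mathcal H}
\def\KK{\operatorname{KK}}\def\RKK{\mathcal R\!\operatorname{KK}}
\def\op{\mathrm{op}}\def\ev{\mathrm{ev}}\def\odd{\mathrm{odd}}
\def\End{\operatorname{End}}\def\pr{\operatorname{pr}}\def\tr{\operatorname{tr}}
\def\Ext{\operatorname{AE}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}
\title[Noncommutative fibrations and torus bundles]{Noncommutative fibrations over infinite dimensional spaces and the classification of torus bundles}
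\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact absolute neighbourhood retracts over which the Leray-Serre spectral sequence of Echterhoff, Nest and Oyono-Oyono computes the $K$-theory of every $K$-fibration. They are exactly those with a $K$-theoretic form of Haver's property C. We then classify, up to $\RKK$-equivalence over a compact connected base, all non-commutative principal $2$-torus bundles and all commutative principal torus bundles. We show that torus bundles with isomorphic spectral sequences need not be $\RKK$-equivalent.
\end{abstract}
\maketitle

\section{Introduction}

When a C*-algebra is fibred over a space, one would like to compute its invariants from the base and the fibres. By a \emph{C*-algebra bundle} $A=A(X)$ we mean a $C_0(X)$-algebra \cite{Ka}, and we write $A_x$ for its fibre at $x$. Given a homology theory $h_*$, Echterhoff, Nest and Oyono-Oyono \cite{ENO2} introduced the class of \emph{$h$-fibrations}. For these the groups $h_*(A_x)$ form a local system $\HH_*$. They constructed a spectral sequence
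\begin{equation}\label{eq-LS}
E_2^{p,q}=H^p_c(X;\HH_{p+q})\Longrightarrow h_q(A)
\end{equation}
when $X$ is a finite dimensional, locally finite simplicial complex.

Their leading examples are the non-commutative principal (NCP) torus bundles of \cite{ENO1}. The classification of these up to $\RKK$-equivalence is \cite[Question 1]{ENO1}. For $2$-torus bundles it was obtained there up to twisting by commutative bundles, and the $\RKK$-trivial bundles were determined in \cite[Theorem 5.2]{ENO2}. It was left open in \cite[Remark 5.7]{ENO2} whether NCP bundles with isomorphic spectral sequences must be $\RKK$-equivalent, even over $\TT^2$.

If \eqref{eq-LS} holds over $X$, then a bundle with acyclic fibres must be acyclic. D\u{a}d\u{a}rlat \cite{Da} proved a bivariant statement of this kind for finite dimensional $X$, and he gave a counterexample over the Hilbert cube. Over general spaces D\u{a}d\u{a}rlat and Meyer \cite{DM} test equivalences on all open sets instead of fibres. Recently Bunke \cite{Bu} identified $E$-theory over $X$ with a category of sheaves and deduced that fibres suffice if $X$ is hypercomplete.

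Our main result, Theorem \ref{thm-LS}, gives a necessary and sufficient condition. Let $X$ be a compact absolute neighbourhood retract (ANR), or more generally a space with the proper homotopy type of a finite dimensional locally finite complex. Then \eqref{eq-LS} holds for all $K$-fibrations over $X$ if and only if certain Bott classes attached to sequences of open covers eventually vanish. We call this \emph{property $C_K$}. It holds for all C-spaces in the sense of Haver, and for these we obtain \eqref{eq-LS} for every $\sigma$-additive homology theory. Property $C_K$ also holds for all spaces of cohomological dimension at most two, some of which are neither C-spaces nor hypercomplete. D\u{a}d\u{a}rlat's theorem extends to every space with property $C_K$.

In the last two sections we turn to torus bundles over a compact connected base. Theorems \ref{thm-two} and \ref{thm-comm} answer \cite[Question 1]{ENO1} completely for $2$-torus bundles, by explicit conditions on characteristic classes. For these bundles the spectral sequence is a complete invariant over closed surfaces, but not over $S^1\vee S^2\vee S^2$. Theorem \ref{thm-comm} also classifies commutative $\TT^n$-bundles for all $n$. In the absence of $2$-torsion the answer is a system of congruences.

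For non-commutative bundles of rank $n\geq3$ we obtain a necessary and sufficient condition in twisted $K$-theory (Proposition \ref{prop-kernel}), but no closed formula. One might hope for a formula in low degree cohomology which is valid for all $n$. Theorem \ref{thm-ex} rules this out: for every $j$ there are inequivalent commutative torus bundles which have isomorphic spectral sequences and are equivalent over the $j$-skeleton.

\section{Some preliminaries}

All C*-algebras are separable, and all base spaces are second countable, locally compact and Hausdorff. If $W$ is a space over $X$, we write $A(W)$ for the pull-back of $A(X)$. A proper map $u:W\to X$ induces a $*$-homomorphism $\Phi_u:A\to u^*A$, functorially in $u$ \cite[Lemma 1.3]{ENO1}.

A \emph{homology theory} is a sequence of homotopy invariant functors $h_n$ from C*-algebras to abelian groups, with natural long exact sequences for all extensions. \emph{We always assume that $h_*$ is $\sigma$-additive.} It then commutes with sequential inductive limits \cite{Sc}. If $h_*$ is stable, it factors through $\KK$ \cite[\S22]{Bl}. We call $B$ \emph{acyclic} if $h_*(B)=0$. A bundle $A(X)$ is an \emph{$h$-fibration} if, for each map $u$ from a simplex to $X$, all evaluations $u^*A\to A_{u(v)}$ induce isomorphisms on $h_*$.

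\begin{thm}[{\cite[\S4]{ENO2}}]\label{thm-ENO}
For an $h$-fibration over a finite dimensional, locally finite simplicial complex, the filtration by skeleta gives a spectral sequence \eqref{eq-LS}. In $K$-theory it is natural with respect to $\RKK$-classes.
\end{thm}

Here $H_c^*$ is singular cohomology with compact supports. Convergence always means that $E_\infty$ is the graded group of a finite filtration of $h_*(A)$. Two $K$-fibrations have \emph{isomorphic spectral sequences} if some isomorphism of their $\ZZ/2$-graded group bundles $\K_*$ induces isomorphisms of all pages $(E_r,d_r)$, $r\geq2$.

\begin{thm}[{\cite[Theorem 1.1]{Da}}]\label{thm-Da}
Let $A$ and $B$ be nuclear continuous bundles over a compact finite dimensional space $X$. A class in $\RKK(X;A,B)$ is invertible if it is invertible on every fibre.
\end{thm}

The bundles over $X$, with the groups $\RKK(X;\cdot,\cdot)$ as morphisms, form a triangulated category with countable direct sums. Pull-backs, tensor products over $X$ and the forgetful functor to $\KK$ preserve triangles and sums \cite{MN}. For compact $X$ we have $\RKK_*(X;C(X),A)=K_*(A)$.

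\section{Bundles with acyclic fibres}

In this section we study the following property of a space $X$:
\begin{itemize}
\item[$(V_h)$] If all fibres of a bundle $A(X)$ are acyclic for $h_*$, then so is $A$.
\end{itemize}
It holds for $X$ if and only if it holds for all compact $Z\subseteq X$. Indeed, a bundle over $Z$ is a bundle over $X$. Conversely, $A=\varinjlim A(W_i)$ for relatively compact open sets $W_i$, and $A(W_i)$ is a bundle over $\overline{W_i}$ with fibres $A_x$ or $0$.

Let $\U=(U_1,\dots,U_m)$ be an open cover of a compact space $Z$, and let $b_1,\dots,b_m$ be the standard basis of $\RR^m$. We define two spaces over $Z$:
\begin{align*}
M(\U)&=\bigcup_j\overline{U_j}\times[0,\infty)b_j\subseteq Z\times\RR^m,\\
N(\U)&=\big(Z\times\RR\times(0,\infty)\big)\cup\bigcup_jU_j\times(j-1,j)\times\{0\}.
\end{align*}
The first is closed in $Z\times\RR^m$ and contains the zero section. The second is open in $Z\times\RR\times[0,\infty)$. Let $e(\U)\in K^0(N(\U))$ be the Bott class of the open subset $Z\times\RR\times(0,\infty)\cong Z\times\RR^2$, extended by zero.

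Given a sequence $\U_1,\U_2,\dots$ of finite open covers, let $M_k$ and $N_k$ be the fibre products over $Z$ of the first $k$ spaces $M(\U_i)$ and $N(\U_i)$, respectively. Put $e_k=e(\U_1)\cdots e(\U_k)\in K^0(N_k)$.

\begin{defn}
A space $X$ has \emph{property $C_K$} if for every compact $Z\subseteq X$ and every sequence of finite open covers of $Z$ there is a $k$ with $e_k=0$.
\end{defn}

Recall that $X$ is a \emph{C-space} if for every sequence of open covers $\U_i$ there are families $\V_i$ of pairwise disjoint open sets such that $\V_i$ refines $\U_i$ and $\bigcup_i\V_i$ covers $X$. Closed subsets of C-spaces are C-spaces, and so are countable unions of finite dimensional subspaces \cite[\S6.3]{En}.

\begin{lem}\label{lem-lift}
Let $A$ be a bundle with acyclic fibres over a compact space $Z$, and let $\xi\in h_*(A)$. There is a sequence of finite open covers such that, for every $k$, the class $\xi$ lies in the image of the map $h_*(A(M_k))\to h_*(A)$ given by the zero section.
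\end{lem}
\begin{proof}
Each fibre $A_z$ is the inductive limit of the algebras $A(\overline U)$, where $U$ runs through a decreasing neighbourhood basis of $z$. So there is a finite open cover $\U_1=(U_j)$ such that $\xi$ vanishes in each $h_*(A(\overline{U_j}))$. The boundary map of the extension
$$0\to\bigoplus_jC_0\big((0,\infty),A(\overline{U_j})\big)\to A(M(\U_1))\to A\to0$$
is the sum of these restriction maps. Hence $\xi$ lifts to $h_*(A(M_1))$. Taking fibres in the same extension shows that $A(M_1)$, viewed as a bundle over $Z$, again has acyclic fibres. We may therefore repeat the argument with this bundle and the lifted class.
\end{proof}

\begin{prop}\label{prop-C}
A C-space satisfies $(V_h)$ for every homology theory $h_*$.
\end{prop}
\begin{proof}
Let $Z$ be a compact C-space, and let $A$, $\xi$ and $\U_i=(U_{i,j})_j$ be as in Lemma \ref{lem-lift}. Choose disjoint families $\V_i$ as in the definition and let $V_i$ be the union of $\V_i$. Finitely many sets $V_1,\dots,V_k$ cover $Z$. Let $(\rho_i)$ be a partition of unity with $\operatorname{supp}\rho_i\subseteq V_i$. There are locally constant functions $j_i$ on $V_i$ with $z\in U_{i,j_i(z)}$. The formula
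$$(z,t)\mapsto\big(z,\,t\rho_1(z)b_{j_1(z)},\dots,t\rho_k(z)b_{j_k(z)}\big)$$
defines a continuous map $Z\times[0,\infty)\to M_k$ over $Z$ which extends the zero section. It is proper, because the real coordinates add up to $t$. Thus $A(M_k)\to A$ factors through the contractible algebra $C_0([0,\infty),A)$, and $\xi=0$.
\end{proof}

\begin{thm}\label{thm-V}
The following are equivalent:
\begin{enumerate}
\item $X$ has property $C_K$.
\item $X$ satisfies $(V_h)$ for every stable homology theory $h_*$.
\item $X$ satisfies $(V_K)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Z\subseteq X$ be compact and let $\U$ be a finite open cover of $Z$. The algebra $C_0(N(\U))$ is the mapping cone of the inclusion of $\bigoplus_jC_0(U_j\times(j-1,j))$ into $C_0(Z\times\RR)$. By Bott periodicity we get an exact triangle over $Z$ which begins with
\begin{equation}\label{eq-triangle}
\bigoplus_jC_0(U_j)\longrightarrow C(Z)\xrightarrow{\ e(\U)\ }C_0(N(\U)).
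\end{equation}
The first arrow is the sum of the inclusions.

(i)$\Rightarrow$(ii). Put $J=C_0(M(\U))$ and let $\epsilon:J\to C(Z)$ be restriction to the zero section. On the ideal $J(U_j)$ the map $\epsilon$ is null-homotopic over $Z$, by means of the evaluations at $tb_j$, $0\leq t\leq\infty$. Tensoring \eqref{eq-triangle} with $J$, we see that $[\epsilon]$ factors through $1_J\otimes e(\U)$.

Now take the tensor product of these factorizations for $\U_1,\dots,\U_k$. The class of $C_0(M_k)\to C(Z)$ then factors through $1\otimes e_k$. If $e_k=0$, it follows that $A(M_k)\to A$ is zero in $\KK$ for every bundle $A(Z)$. Lemma \ref{lem-lift} gives (ii).

The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Given a sequence of covers, put $Q_k=C_0(N_k)$ and
$$\varphi_k=1\otimes e(\U_{k+1})\in\RKK(Z;Q_k,Q_{k+1}).$$
Then $\varphi_k$ maps $e_k$ to $e_{k+1}$. Let $Q$ be a cone of the endomorphism $1-\varphi$ of $\bigoplus_kQ_k$. It is a bundle over $Z$ with
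$$K_*(Q)=\varinjlim K_*(Q_k),\qquad K_*(Q_z)=\varinjlim K_*((Q_k)_z).$$
On each fibre the first arrow of \eqref{eq-triangle} is split surjective. So every $\varphi_k$ vanishes on every fibre, and $K_*(Q_z)=0$. By (iii) we have $K_*(Q)=0$. Hence $e_k=0$ for some $k$.
\end{proof}

The last step is an abstract version of the inductive limit construction over the Hilbert cube in \cite{Da}. The next result uses the complex orientation of $K$-theory. For compact $W$, let $\Ext(W)$ be the class of spaces $L$ of CW homotopy type such that every map from a closed subset of $W$ to $L$ extends, up to homotopy, to $W$. The condition $\dim_\ZZ W\leq2$ on the integral cohomological dimension means that $\CC P^\infty\in\Ext(W)$.

\begin{prop}\label{prop-dim2}
If $\dim_\ZZ Z\leq2$ for all compact $Z\subseteq X$, then $X$ has property $C_K$. In fact $e_3=0$ for any three covers.
\end{prop}
\begin{proof}
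We first recall, with their proofs, two known facts from extension theory. Let $L\in\Ext(W)$ be a connected countable CW-complex.

(a) \emph{Every map $\phi$ from a closed pair in $W$ to $(\Sigma L,\text{south pole})$ is null-homotopic.} On the preimage of the upper cone, replace $\phi$ by an $L$-valued extension of its restriction to the preimage of the equator. This does not change the homotopy class, and the new map has values in the lower cone.

(b) \emph{We have $\Sigma L\in\Ext(W\times[0,1])$.} The class $\Ext(W)$ is closed under finite products and increasing unions of complexes. It is also closed under double mapping cylinders: extend the height function, then the map on the middle level, and then the map on both halves. So it contains $\Sigma L$, the fat wedges in the powers of $L$, and the stages of the James construction on $L$. Hence it contains $\Omega\Sigma L$. A map to $\Sigma L$ from a closed subset of $W\times[0,1]$ extends to a finite union of closed boxes $W_i\times[t_i,t_{i+1}]$. It extends further to the slices $W\times\{t_i\}$, where it is null-homotopic by (a). What remains is to extend maps $W_i\to\Omega\Sigma L$ to $W$, which is possible.

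Now let $E$ be the spectrum $\Sigma^{-2}\Sigma^\infty\CC P^\infty$. Its cohomology with compact supports is
$$E^m_c(S)=\varinjlim_j\big[(S\times\RR^j)^+,\Sigma^{j+m-2}\CC P^\infty\big].$$
By (b) we have $\Sigma^j\CC P^\infty\in\Ext(Z\times[0,1]^j)$. Thus (a) gives $E_c^3(S)=0$ for every locally closed $S\subseteq Z$.

Partition $Z$ according to which members of the three covers contain a given point. The finitely many pieces $S$ can be ordered so that their partial unions are open. Over $S$ the space $N_3$ is $S\times F_1\times F_2\times F_3$, where $F_i$ is an open half plane together with $r_i\geq1$ open boundary intervals. The compactification $F_i^+$ is homotopy equivalent to a wedge of $r_i-1$ circles. So $E_c^6(S\times F_1\times F_2\times F_3)$ is a sum of copies of $E^3_c(S)=0$. The long exact sequences give $E_c^6(N_3)=0$.

The Bott map $S^2\to BU$ factors through $\CC P^\infty$, so the unit of the $K$-theory spectrum factors through $E$. The class $e_3$ is induced by the collapse map $N_3^+\to(Z\times\RR^6)^+\to S^6$. It therefore comes from $E_c^6(N_3)$ and vanishes.
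\end{proof}

\begin{cor}\label{cor-Da}
Theorem \ref{thm-Da} holds over every space $X$ with property $C_K$.
\end{cor}
\begin{proof}
Let $\sigma\in\RKK(X;A,B)$ be invertible on all fibres and let $C$ be its cone. For open $U\subseteq X$ the fibres of $C(U)$ are zero in $\KK$. By Theorem \ref{thm-V}, $C(U)$ is acyclic for every stable homology theory. Bunke and D\"unzinger \cite{BD} have shown that these theories detect $E$-equivalences. So $\sigma$ is invertible in $E(A(U),B(U))$ for all open $U$, which by \cite[Theorem 3.10]{DM} means that it is invertible in $E(X;A,B)$. Finally, $\RKK(X;\cdot,\cdot)$ and $E(X;\cdot,\cdot)$ agree on nuclear continuous bundles \cite{DM}.
\end{proof}

\section{The Leray-Serre spectral sequence}

Property $(V_h)$ turns the defining condition for $h$-fibrations, which only involves simplices, into homotopy invariance.

\begin{lem}\label{lem-homotopy}
Let $A(X)$ be an $h$-fibration and let $W$ satisfy $(V_h)$. If $u_0,u_1:W\to X$ are properly homotopic and $\Phi_{u_0}$ induces an isomorphism on $h_*$, then so does $\Phi_{u_1}$.
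\end{lem}
\begin{proof}
Let $F:W\times[0,1]\to X$ be a proper homotopy. Then $\Phi_{u_t}=\ev_t\circ\Phi_F$, where $\ev_t:F^*A\to u_t^*A$ is restriction. The kernel of $\ev_t$ is a bundle over $W$. Its fibre at $w$ is the kernel of $F(w,\cdot)^*A\to A_{F(w,t)}$, which is acyclic because $A$ is an $h$-fibration. By $(V_h)$, both $\ev_0$ and $\ev_1$ induce isomorphisms.
\end{proof}

Every compact ANR is homotopy equivalent to a finite complex \cite{We}, so the following theorem applies to all of them.

\begin{thm}[Leray-Serre spectral sequence]\label{thm-LS}
Let $X$ have the proper homotopy type of a finite dimensional, locally finite simplicial complex. Then the following are equivalent:
\begin{enumerate}
\item $X$ has property $C_K$.
\item For every stable homology theory $h_*$ and every $h$-fibration $A(X)$ there is a convergent spectral sequence
$$E_2^{p,q}=H_c^p(X;\HH_{p+q})\Longrightarrow h_q(A).$$
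\item There is such a spectral sequence for every $K$-fibration $A(X)$.
\end{enumerate}
If $X$ is a C-space, the spectral sequence exists for every homology theory, stable or not.
\end{thm}
\begin{proof}
Suppose that $X$ satisfies $(V_h)$. Let $u:L\to X$ be a proper homotopy equivalence from a complex as in the statement, with inverse $v$. By Proposition \ref{prop-C}, $L$ also satisfies $(V_h)$. Consider
$$A\xrightarrow{\ \Phi_u\ }u^*A\xrightarrow{\ \Phi_v\ }v^*u^*A\xrightarrow{\ \Phi_u\ }u^*v^*u^*A.$$
Apply Lemma \ref{lem-homotopy} to $A$ and $uv\simeq\mathrm{id}_X$, and to the $h$-fibration $u^*A$ and $vu\simeq\mathrm{id}_L$. It shows that both composites of two consecutive arrows induce isomorphisms on $h_*$. Hence so does each arrow, and $h_*(A)\cong h_*(u^*A)$. Also $H^p_c(X;\HH_*)\cong H^p_c(L;u^*\HH_*)$. Theorem \ref{thm-ENO} for $u^*A$ now provides the spectral sequence. By Theorem \ref{thm-V} and Proposition \ref{prop-C}, this proves (i)$\Rightarrow$(ii) and the last assertion.

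Clearly (ii) implies (iii). Assume (iii) and let $A(X)$ have $K$-acyclic fibres. Its pull-backs to simplices are acyclic by Proposition \ref{prop-C}. So $A$ is a $K$-fibration with $E_2=0$, and $K_*(A)=0$. Theorem \ref{thm-V} gives (i).
\end{proof}

\begin{remark}
{\bf (1)} By the example in \cite{Da}, no space containing a Hilbert cube has property $C_K$.

{\bf (2)} Dydak and Walsh \cite{DW} constructed an infinite dimensional compactum $Z$ with $\dim_\ZZ Z=2$. It has property $C_K$ by Proposition \ref{prop-dim2}. It is not a C-space, since for compact C-spaces the two dimensions agree \cite{An}. Nor is it hypercomplete: otherwise Postnikov towers of sheaves on $Z$ would converge, and obstruction theory would give $S^2\in\Ext(Z)$, that is, $\dim Z\leq2$. One can embed $Z$ in a compact absolute retract so that the complement is a countable polyhedron \cite{Kr}. By the six-term sequence this retract satisfies $(V_K)$, so the spectral sequence exists over it.

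{\bf (3)} The hypothesis on the proper homotopy type cannot be dropped, even for trivial bundles over polyhedra. Following Taylor \cite{Ta}, take an Adams map $\Sigma^dB\to B$ of a Moore space which induces an isomorphism on $\widetilde K^*(B)\neq0$ \cite{Ad}. Let $X$ be the telescope of $\mathrm{pt}\leftarrow B\leftarrow\Sigma^dB\leftarrow\Sigma^{2d}B\leftarrow\cdots$. It is a locally finite polyhedron whose finite stages are contractible. So $H_c^p(X)=\varinjlim_i\widetilde H^{p-1}(\Sigma^{id}B)=0$ for all $p$, whereas $K^*(X)=\varinjlim_i\widetilde K^{*-1}(\Sigma^{id}B)\neq0$.
\end{remark}

\section{Applications to non-commutative torus bundles}

From now on $X$ is compact and connected, of any dimension, with base point $o$. We write $H^*$ for integral \v Cech cohomology. We identify both $K^*(\TT^n)$ and $H^*(\TT^n)$ with the exterior algebra $\Lambda=\Lambda^{\ev}\oplus\Lambda^{\odd}$ on $x_1,\dots,x_n$.

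Up to Morita equivalence, an NCP $\TT^n$-bundle is a crossed product $C(X,\K)\rtimes\ZZ^n$ by a fibrewise action. These actions are classified by pairs $(Y,f)$, where $Y$ is a principal $\TT^n$-bundle over $X$ and $f:X\to\TT^{n(n-1)/2}$ is continuous \cite[\S2]{ENO1}. We write $A(Y,f)$ for the bundle, $c_i\in H^2(X)$ for the Chern classes of $Y$, and $f_{ij}\in H^1(X)$ for the classes of the components of $f$. For $n=2$ we write $f$ for $f_{12}$. Primes refer to a second bundle.

\begin{thm}\label{thm-two}
Let $n=2$ and suppose that $f\neq0$ in $H^1(X)$. Then $A(Y,f)$ and $A(Y',f')$ are $\RKK$-equivalent if and only if there are $\Psi\in GL_2(\ZZ)$ and $u_1,u_2\in H^1(X)$ such that
\begin{gather*}
f'=(\det\Psi)f,\qquad\begin{pmatrix}c_1'\\c_2'\end{pmatrix}=\Psi\begin{pmatrix}c_1-fu_2\\c_2+fu_1\end{pmatrix},\\
c_1u_1+c_2u_2+fu_1u_2=0\quad\text{in }H^3(X).
\end{gather*}
\end{thm}

The remaining case $f=f'=0$ is covered by Theorem \ref{thm-comm}. For the proof we first pass to continuous-trace algebras. This step is familiar from T-duality \cite{RR,MR}.

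\begin{lem}\label{lem-T}
The bundle $A(Y,f)$ is $\RKK$-equivalent, with degree shift $n$, to the stable continuous-trace algebra with spectrum $X\times\TT^n$ and Dixmier-Douady class
$$\delta=\pm\sum_ic_ix_i\pm\sum_{i<j}f_{ij}x_ix_j.$$
The signs depend only on conventions. In particular, $A(Y,f)$ is $\RKK$-equivalent to $C(Y)$ if all $f_{ij}$ vanish.
\end{lem}
\begin{proof}
The algebras $\CC$ and $C_0(\RR^n)$ are $\KK^{\ZZ^n}$-equivalent with degree shift $n$ \cite{Ka}. Tensor with $C(X,\K)$ and apply descent. The algebra $C_0(X\times\RR^n,\K)\rtimes\ZZ^n$ is Morita equivalent over $X$ to the mapping torus of the action, which has continuous trace and spectrum $X\times\TT^n$.

Its class $\delta$ is additive for tensor products of actions, and natural for pull-backs and for inflation along coordinate projections of $\ZZ^n$. So it suffices to treat two cases. For $n=1$ we have $\delta=\pm c_1x_1$ by \cite{RR}. For the Heisenberg bundle over $\TT$, the class $\delta$ is $k$ times a generator of $H^3(\TT^3)$. The twisted $K$-theory of $\TT^3$ has total rank $8$ if $k=0$, and it contains $\ZZ/k$ otherwise. Both $K$-groups of the Heisenberg group algebra are $\ZZ^3$ \cite{AP}, so $k=\pm1$.
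\end{proof}

We take both signs to be $+$. The conditions in Theorem \ref{thm-two} do not depend on this choice, as one sees by replacing $u_i$ with $-u_i$.

Let $D$ and $D'$ be continuous-trace algebras whose spectra are principal $\TT^n$-bundles over $X$ and whose Dixmier-Douady classes vanish on the fibres. Fix Morita equivalences of $D_o$ and $D'_o$ with $C(\TT^n)$. Let $R(D,D')$ be the group of even endomorphisms of $\Lambda$ which are induced at $o$ by classes in $\RKK_0(X;D,D')$.

Denote the generators of $K^*(\TT^n\times\TT^n)$ by $x_i$ and $y_i$. To an even endomorphism $g$ of $\Lambda$ we attach the class
$$\kappa_g=(1\otimes g)\prod_i(x_i-y_i)\in K^n(\TT^n\times\TT^n).$$
The map $g\mapsto\kappa_g$ is bijective, and
\begin{equation}\label{eq-kernel}
g(\zeta)=\pr_{2!}\big(\kappa_g\cdot\zeta(x)\big),\quad\text{where}\quad\pr_{2!}\big(x_1\cdots x_n\,\eta(y)\big)=\eta.
\end{equation}
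The following is a fibrewise form of Poincar\'e duality for continuous-trace algebras (compare \cite{EEK}). Together with Lemma \ref{lem-T} it is a criterion for the equivalence of NCP bundles of any rank.

\begin{prop}\label{prop-kernel}\
\begin{enumerate}
\item We have $g\in R(D,D')$ if and only if $\kappa_g$ is the restriction to the fibre over $o$ of a class $\kappa\in K_n(D^{\op}\otimes_XD')$.
\item $D$ and $D'$ are $\RKK$-equivalent if and only if $R(D,D')$ contains an automorphism of $\Lambda$. In this case they are, after stabilization, pulled back from $\RKK$-equivalent algebras of the same kind over a finite connected complex.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W$ be the spectrum of $D$. Over the diagonal of $W\times_XW\cong\TT^n\times W$, the algebra $D^{\op}\otimes_XD$ is canonically Morita equivalent to $C(W)$. This trivialization extends to a neighbourhood $\RR^n\times W$, whose Bott class gives $\Delta\in K_n(D^{\op}\otimes_XD)$. Restriction to the diagonal, followed by the Dirac class along the fibres of $W$, gives $\nabla\in\RKK_n(X;D\otimes_XD^{\op},C(X))$. At $o$ these are the usual duality classes of $\TT^n$, and we choose the signs so that $\Delta_o=\prod(x_i-y_i)$.

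If $\xi$ induces $g$, then $(1\otimes\xi)\Delta$ extends $\kappa_g$. If $\kappa$ extends $\kappa_g$, then the composite
$$\xi:D\xrightarrow{\ 1\otimes\kappa\ }D\otimes_XD^{\op}\otimes_XD'\xrightarrow{\ \nabla\otimes1\ }D'$$
induces $\pm g$ at $o$, by duality on $\TT^n$. This proves (i).

Suppose in addition that $g$ is invertible. The space $X$ is an inverse limit of finite connected complexes. By continuity of cohomology and $K$-theory, the stabilized algebras and $\kappa$ are pulled back from one of these complexes. There $\xi$ induces a morphism of $K$-theory group bundles which is invertible at one point, hence at all points. By the universal coefficient theorem and Theorem \ref{thm-Da}, $\xi$ is invertible. The other direction of (ii) is clear.
\end{proof}

\begin{lem}\label{lem-rank}
Let $Z$ be a finite connected complex, let $H\in H^3(Z)$ have infinite order, and let $\kappa$ be a class in the twisted $K$-group $K^0(Z,H)$. Then $\kappa$ has rank zero, and there is $\lambda\in H^2(Z)$ with $H\lambda=0$ which restricts to $c_1(\kappa)$ on every subcomplex on which the twist is trivialized.
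\end{lem}
\begin{proof}
In the twisted Atiyah-Hirzebruch spectral sequence we have $d_2=0$ and $d_3=Sq^3_\ZZ\pm H$ \cite{AS}. The rank $r$ of $\kappa$ is a permanent cycle. So $rH=0$ and $r=0$. Thus $\kappa$ has filtration at least two and defines $\lambda\in E_\infty^2\subseteq H^2(Z)$. In the untwisted case this is the first Chern class. Since $Sq^2$ of the reduction of $\lambda$ is the reduction of $\lambda^2$, we have $Sq_\ZZ^3\lambda=0$. Hence $d_3\lambda=0$ gives $H\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Call a homeomorphism of $X\times\TT^2$ \emph{affine} if it has the form $(z,t)\mapsto(z,u(z)\Psi(t))$ with $u:X\to\TT^2$ continuous and $\Psi\in GL_2(\ZZ)$. Write $\delta(x)=c_1x_1+c_2x_2+fx_1x_2$. Then
\begin{equation}\label{eq-shift}
\delta(x+u)=(c_1u_1+c_2u_2+fu_1u_2)+(c_1-fu_2)x_1+(c_2+fu_1)x_2+fx_1x_2.
\end{equation}
So the conditions of the theorem say precisely that an affine homeomorphism carries $\delta$ to $\delta'$. They are sufficient by Lemma \ref{lem-T} and the Dixmier-Douady classification.

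Conversely, suppose that the bundles are equivalent. Proposition \ref{prop-kernel} gives
$$\kappa\in K^0(X\times\TT^2\times\TT^2,H),\qquad H=\delta'(y)-\delta(x),$$
which restricts at $o$ to $\kappa_g$ with $g$ invertible. As in the proof of that proposition, we may assume that $X$ is a finite complex. Since $f\neq0$ and $H^1(X)$ is torsion free, $H$ has infinite order. Let $\lambda$ be as in Lemma \ref{lem-rank}. Its restriction to the fibre is the degree two part of $\kappa_g$, say
$$\lambda_o=\alpha x_1x_2+\alpha'y_1y_2+\sum m_{ij}x_iy_j.$$
As $\kappa_g$ has rank zero and $g$ is invertible, \eqref{eq-kernel} shows that $\alpha,\alpha'\in\{\pm1\}$ and $\det(m_{ij})=\pm1$.

We shall now use only this fact and the equation $H\lambda=0$. We may change the sign of $\lambda$, and we may apply affine homeomorphisms in the variables $y$ to both $\lambda$ and $\delta'$. After a sign change and a linear substitution we have
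$$\lambda_o=(x_1-y_1)(x_2-y_2)+\nu y_1y_2,\qquad1+\nu=\pm1.$$
A translation $y_i\mapsto y_i+u_i$ adds $u_2x_1-u_1x_2$ to the component of $\lambda$ in $H^1(X)x_1+H^1(X)x_2$. So we can make this component vanish. Putting $z_i=x_i-y_i$, we arrive at
$$\lambda=z_1z_2+\mu,\qquad\mu=\nu y_1y_2+v_1y_1+v_2y_2+b,$$
with $v_i\in H^1(X)$ and $b\in H^2(X)$. Formula \eqref{eq-shift} gives
$$H=\delta'(y)-\delta(y)-(c_1-fy_2)z_1-(c_2+fy_1)z_2-fz_1z_2.$$
The elements $1,z_1,z_2,z_1z_2$ form a basis over the subring generated by $H^*(X)$, $y_1$ and $y_2$. The coefficients of $z_1z_2$, $z_1$ and $z_2$ in $H\lambda=0$ give
$$\delta'(y)=\delta(y)+f\mu,\qquad(c_1-fy_2)\mu=0,\qquad(c_2+fy_1)\mu=0.$$
The coefficients of $y_1y_2$ in the last two equations give $fv_1=\nu c_1$ and $fv_2=\nu c_2$. The coefficient of $y_2$ in the middle equation gives $fb=c_1v_2$. Hence
$$f\mu=\nu fy_1y_2+\nu c_1y_1+fv_2y_2+c_1v_2=c_1(\nu y_1+v_2)+f(\nu y_1+v_2)y_2.$$
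This means that $\delta'(y_1,y_2)=\delta\big((1+\nu)y_1+v_2,\,y_2\big)$. Since $1+\nu=\pm1$, this substitution is affine.
\end{proof}

In dimension two we can compare the classification with the spectral sequence.

\begin{cor}\label{cor-two}
Let $X$ be a finite connected complex of dimension two, let $n=2$ and let $f\neq0$. Let $\bar c,\bar c'$ be the images of $(c_1,c_2)$ and $(c_1',c_2')$ in $\big(H^2(X)/fH^1(X)\big)^2$.
\begin{enumerate}
\item The two bundles are $\RKK$-equivalent if and only if $\bar c'=\Psi\bar c$ and $f'=(\det\Psi)f$ for some $\Psi\in GL_2(\ZZ)$.
\item Their spectral sequences are isomorphic if and only if $\bar c'=\Psi\bar c$ for some $\Psi\in GL_2(\ZZ)$ and $f'=\pm f$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Theorem \ref{thm-two} with $H^3(X)=0$. For (ii) we use the following computations from \cite[\S5]{ENO1} and \cite[\S5]{ENO2}. The bundle $\K_1$ is trivial with basis $[U_1],[U_2]$. The bundle $\K_0$ is an extension $0\to\ZZ\cdot[1]\to\K_0\to\ZZ\to0$ with class $\pm f$. Moreover $d_2[1]=0$, and $d_2[U_i]$ is the image of $c_i$ under the map $H^2(X;\ZZ\cdot[1])\to H^2(X;\K_0)$.

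The kernel of this map is $fH^1(X)$. Since $H^0(X;\K_0)=\ZZ\cdot[1]$, there are no further differentials. An isomorphism $\K_0\cong\K_0'$ exists exactly if $f'=\pm f$, and it sends $[1]$ to $\pm[1]$. An isomorphism $\K_1\cong\K_1'$ is an arbitrary element of $GL_2(\ZZ)$. This gives (ii).
\end{proof}

\begin{remark}
{\bf (1)} Let $X=S^1\vee S^2\vee S^2$, let $f=f'$ generate $H^1(X)$, let $c_1,c_2$ be a basis of $H^2(X)$, and put $(c_1',c_2')=(c_2,c_1)$. The only possible $\Psi$ has determinant $-1$. So \emph{these bundles have isomorphic spectral sequences but are not $\RKK$-equivalent}. This answers the general question of \cite[Remark 5.7]{ENO2}.

{\bf (2)} If $X$ is a closed surface, then $H^2(X)/fH^1(X)$ is cyclic. So $\bar c$ can be brought into the form $(\gamma,0)$, which is fixed by a matrix of determinant $-1$. Hence conditions (i) and (ii) agree. For $X=\TT^2$ and $f(z_1,z_2)=z_1^kz_2^l$ with $(k,l)\neq0$, a complete set of invariants is $\pm(k,l)$ together with $\gcd(k,l,c_1,c_2)$. In particular all bundles with $f(z_1,z_2)=z_1$ are $\RKK$-equivalent, which answers the special question in the same remark.
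\end{remark}

\section{Commutative torus bundles}

For a principal $\TT^n$-bundle $Y$ over $X$, let $G(Y)\subseteq H^2(X)$ be the group generated by $c_1,\dots,c_n$. Let $I(Y)\subseteq\Lambda$ be the image of $K^*(Y)$ under restriction to the fibre. Over a finite complex this is the column $E_\infty^{0,*}$ of the spectral sequence. Let $\iota_i$ be the odd derivation of $\Lambda$ with $\iota_ix_i=1$ and $\iota_ix_j=0$ for $j\neq i$. For $J\subseteq\{1,\dots,n\}$, let $\iota_J$ be the ordered product of the $\iota_i$ with $i\in J$.

Suppose that $G(Y)=G(Y')=G$. There are unique integers $s\geq0$ and $1\leq d_1\mid\cdots\mid d_s$ with
$$G\cong\ZZ/d_1\oplus\dots\oplus\ZZ/d_s\oplus\ZZ^{n-s}.$$
Put $d=d_1$, and $d=1$ if $s=0$. Changing the coordinates of $\TT^n$ does not change $Y$ or $Y'$ as a space over $X$. By the classification of generating tuples of abelian groups under $GL_n(\ZZ)$ \cite{DG,Oa}, we may therefore assume that $c_1,\dots,c_n$ are the standard generators of the above sum and that
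$$(c_1',\dots,c_n')=(ac_1,c_2,\dots,c_n).$$
Here $a$ is an integer prime to $d$, and $a=1$ if $d=1$. Taking $a$-th powers in the first circle factor gives a map $\pi:Y\to Y'$ over $X$. On the fibre it induces the ring endomorphism $P$ of $\Lambda$ with $Px_1=ax_1$ and $Px_i=x_i$ for $i>1$.

For a prime $p$, let $t_p$ be the number of $d_i$ divisible by $p$. We consider the following condition.
\begin{itemize}
\item[$(*)$] If $s\leq1$, then $a\equiv\pm1\pmod d$. If $s\geq2$, then there is a sign $\varepsilon$ such that $(a\lambda^2)^{2^{s-2}}\equiv\varepsilon\pmod d$ for some integer $\lambda$, and such that $\varepsilon$ is a $2^{t_p-1}$-th power modulo each prime $p$ which divides $d_s$ but not $d$.
\end{itemize}
For $s=2$ this simply says that $a$ or $-a$ is a square modulo $d$.

\begin{thm}\label{thm-comm}
If $C(Y)$ and $C(Y')$ are $\RKK$-equivalent, or if $X$ is a finite complex and their spectral sequences are isomorphic, then $G(Y)=G(Y')$. Assume this equality and normalize as above.
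\begin{enumerate}
\item $C(Y)$ and $C(Y')$ are $\RKK$-equivalent if and only if the group $\sum_JI(Y)P\iota_J\subseteq\End\Lambda$ contains an even automorphism of $\Lambda$. Here $I(Y)$ acts by left multiplication.
\item Suppose that $s\leq2$ or that $G$ has no $2$-torsion. Then $C(Y)$ and $C(Y')$ are $\RKK$-equivalent if and only if $(*)$ holds. Over a finite complex this happens if and only if their spectral sequences are isomorphic.
\end{enumerate}
\end{thm}

For instance, $n=2$, $G=(\ZZ/7)^2$ and $a=2$ give $\RKK$-equivalent bundles whose Chern classes are not related by $GL_2(\ZZ)$. The proof rests on three lemmas. We abbreviate $R(C(Y'),C(Y))$ to $R(Y',Y)$.

\begin{lem}\label{lem-R}
$R(Y',Y)$ is the even part of $\sum_JI(Y)P\iota_J$.
\end{lem}
\begin{proof}
The map $(t,w)\mapsto(t\pi(w),w)$ identifies $\TT^n\times Y$ with $Y'\times_XY$. So the restrictions to the fibre of classes in $K^*(Y'\times_XY)$ are spanned by the products $\eta(y)t_K$. Here $\eta\in I(Y)$ is even or odd, and $t_K$ is a monomial in the generators $t_i$ of $K^*(\TT^n)$. In these coordinates
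$$\zeta(x)=\zeta(t+Py)=\sum_J\pm t_J\,(P\iota_J\zeta)(y),$$
with signs depending only on $J$. By \eqref{eq-kernel}, a class $\eta(y)t_K$ of parity $n$ corresponds to the operator $\pm\eta P\iota_J$, where $J$ is the complement of $K$. Now apply Proposition \ref{prop-kernel}.
\end{proof}

\begin{lem}\label{lem-nec}
Let $Y,Y'$ be any two principal $\TT^n$-bundles. Suppose that an even automorphism $g$ of $\Lambda$ satisfies
\begin{equation}\label{eq-d2}
\sum_ic_i\otimes\iota_ig=\sum_ic_i'\otimes g\iota_i\quad\text{in }H^2(X)\otimes\End\Lambda.
\end{equation}
Then $G(Y)=G(Y')$, and $(*)$ holds.
\end{lem}
\begin{proof}
The matrix entries of the two sides generate $G(Y)$ and $G(Y')$, respectively. So these groups agree, and we may normalize. Then $g$ commutes with $\iota_i$ for $i>s$. It therefore restricts to an automorphism of the common kernel $\Lambda(x_1,\dots,x_s)$ of these operators, and we may assume that $s=n\geq1$.

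Modulo $d$ the operator $P$ is invertible, and $P^{-1}g$ commutes with all $\iota_i$. Every monomial is of the form $\pm\iota_J(x_1\cdots x_s)$. Hence, modulo $d$, the operator $P^{-1}g$ is a scalar $\lambda$ plus an operator which lowers degrees. If $s=1$, the determinants of $g$ on $\Lambda^{\ev}$ and $\Lambda^{\odd}$ are congruent to $\lambda$ and $a\lambda$, so $a\equiv\pm1$. If $s\geq2$, then $\Lambda^{\ev}$ has rank $2^{s-1}$ and half of its monomials contain $x_1$. Thus
$$\varepsilon:=\det(g|\Lambda^{\ev})\equiv(a\lambda^2)^{2^{s-2}}\pmod d.$$

Let $p$ divide $d_s$ but not $d$, and put $t=t_p$. Write $\Lambda=\Lambda'\otimes\Lambda''$, where $\Lambda''$ is generated by the last $t$ variables. Modulo $p$, the operator $g$ commutes with the last $t$ derivations. As before, it is therefore triangular with respect to the degree in $\Lambda''$, with diagonal part $\bar g\otimes1$ for an even automorphism $\bar g$ of $\Lambda'/p$. Both $(\Lambda'')^{\ev}$ and $(\Lambda'')^{\odd}$ have rank $2^{t-1}$. So $\varepsilon\equiv(\det\bar g)^{2^{t-1}}\pmod p$.
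\end{proof}

\begin{lem}\label{lem-suf}
Suppose that $(*)$ holds, and that $s\leq2$ or $d_s$ is odd. Then $C(Y)$ and $C(Y')$ are $\RKK$-equivalent.
\end{lem}
\begin{proof}
If $s\leq1$, then $Y$ and $Y'$ are homeomorphic over $X$. Let $s\geq2$. The last $n-s$ circle factors of $Y$ and $Y'$ agree, so we may assume that $s=n$.

Since $d_ic_i=0$, the ring $I(Y)$ contains $d_ix_i$. Write $\Lambda$ as the graded tensor product of the groups $\ZZ1\oplus\ZZ x_i$. By Lemma \ref{lem-R}, the group $R=R(Y',Y)$ contains the even part of the graded tensor product of the groups
$$R_i=\left\{\begin{pmatrix}\alpha&\beta\\\gamma&\alpha'\end{pmatrix}\in M_2(\ZZ):\ \gamma\equiv0,\ \alpha'\equiv a_i\alpha\pmod{d_i}\right\},$$
where $a_1=a$ and $a_i=1$ for $i>1$. In particular $R$ contains all even endomorphisms which are divisible by $\ell=d_1\cdots d_s$.

We claim that for each prime $p\mid\ell$ there is $g_p\in R\otimes\ZZ_p$ with determinant $\varepsilon$ on both $\Lambda^{\ev}$ and $\Lambda^{\odd}$. Here $\ZZ_p$ denotes the $p$-adic integers.

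If $p\mid d$, there is $a'\in a+d\ZZ_p$ with $(a'\lambda^2)^{2^{s-2}}=\varepsilon$. This is clear for $s=2$. For odd $p$ it holds because squaring is bijective on $1+d\ZZ_p$. Take $g_p=\lambda\operatorname{diag}(1,a')\otimes1\otimes\dots\otimes1$.

If $p\nmid d$, put $t=t_p$. There is $\mu\in\ZZ_p$ with $\mu^{2^{t-1}}=\varepsilon$, since either $t=1$ or Hensel's lemma applies. We have $R_i\otimes\ZZ_p=M_2(\ZZ_p)$ for $i\leq s-t$, and $1\in R_i$ for $i>s-t$. In the notation of the previous proof, take $g_p=\bar g\otimes1$ with $\bar g$ even and of determinant $\mu$. This proves the claim.

The maps $SL_k(\ZZ)\to SL_k(\ZZ/\ell)$ are surjective. So by the Chinese remainder theorem there is an even automorphism $g$ of $\Lambda$ with $g\equiv g_p$ modulo $\ell\ZZ_p$ for all $p\mid\ell$. Then $g\in R$, and Proposition \ref{prop-kernel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
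Over a finite complex the spectral sequence of $C(Y)$ is multiplicative and $d_2x_i=c_i$ \cite[\S5]{ENO2}. So $d_2=\sum c_i\otimes\iota_i$ on $E_2^{0,*}=\Lambda$, and an isomorphism of spectral sequences gives \eqref{eq-d2}. By Proposition \ref{prop-kernel} and Theorem \ref{thm-ENO}, so does an $\RKK$-equivalence over any $X$. The first assertion and (ii) now follow from Lemmas \ref{lem-nec} and \ref{lem-suf}. Part (i) follows from Lemma \ref{lem-R} and Proposition \ref{prop-kernel}.
\end{proof}

We close by showing that the hypothesis in (ii) cannot be dropped for any $s\geq3$, and that no skeleton of fixed dimension decides $\RKK$-equivalence for all $n$.

\begin{thm}\label{thm-ex}
Let $n\geq3$, let $B=S^1\cup_8e^2$ be the Moore space with $H^2(B)=\ZZ/8$, and let $X=B^n$ with any triangulation. Let $c_i$ be the pull-back of a generator from the $i$-th factor. Let $Y$ and $Y'$ be the principal $\TT^n$-bundles with Chern classes $(c_1,\dots,c_n)$ and $(3c_1,c_2,\dots,c_n)$. Then:
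\begin{enumerate}
\item $C(Y)$ and $C(Y')$ have isomorphic spectral sequences.
\item They are $\RKK$-equivalent over the $j$-skeleton if $1\leq j\leq n/3+1$.
\item They are not $\RKK$-equivalent over $X$.
\end{enumerate}
\end{thm}
\begin{proof}
The determinant of $P$ on both $\Lambda^{\ev}$ and $\Lambda^{\odd}$ is $3^{2^{n-2}}$, which is congruent to $1$ modulo $2^n$. Let $m$ be an inverse of it modulo $8^n$. Let $Q$ multiply the monomials $1$ and $x_2$ by $m$ and fix all other monomials. Both determinants of $PQ$ are then $1$ modulo $8^n$. So there is an even automorphism $g$ of $\Lambda$ with $g\equiv PQ\pmod{8^n}$. The difference $g-P$ is divisible by $2^n$, and its image lies in $\ZZ1+8\ZZ x_2+8^n\Lambda\subseteq I(Y)$.

(i) By the K\"unneth formula, $H^p(X)$ is annihilated by $8$ for $p>0$. So $g$ and $P$ induce the same map on the columns $p>0$. On the column $p=0$ they differ by a map into the permanent cycles. Since $P$ is induced by $\pi$, it commutes with all differentials. By induction on the page, so does $g$. As $g$ is invertible on $E_2$, it is invertible on all pages.

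(ii) In the spectral sequence of $C(Y'\times_XY)$, the target of every differential $d_r$ with $r\geq2$ is annihilated by $8$. The class $\kappa_{g-P}$ is divisible by $2^n$, hence by $8^{j-1}$. It is therefore killed by $d_2,\dots,d_j$, which means that it extends over the $j$-skeleton. So does $\kappa_P$, and hence so does $\kappa_g$. Now apply Proposition \ref{prop-kernel}.

(iii) We first compute $I(Y)$. We have $Y=Y_1^n$ for a circle bundle $Y_1$ over $B$, and $I(Y_1)=\ZZ1\oplus8\ZZ x_1$. By the universal coefficient theorem, $C(Y_1)$ is $\KK$-equivalent to the sum of an algebra with free $K$-theory and one with finite $K$-theory. Hence external products generate $K^*(Y)$ modulo torsion, and $I(Y)$ is the unital ring generated by the $8x_i$.

Let $J_k$ be the span of all words of even length at least $2k$ in the operators $8x_i$ and $\iota_i$. Lemma \ref{lem-R}, with $a=1$, gives $R(Y,Y)\subseteq\ZZ1+J_1$. From now on we take traces and determinants on $\Lambda^{\ev}$. We claim that
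\begin{equation}\label{eq-trace}
\tr(J_k)\subseteq2^{n-1+2k}\ZZ.
\end{equation}
A word of length $2l$ has trace zero unless, for each $i$, the letters $8x_i$ and $\iota_i$ occur equally often. In that case it is $8^l$ times an even integral operator in at most $l$ of the variables. If $l<n$, the trace of such an operator is divisible by $2^{n-1-l}$. If $l\geq n$, then $8^l$ is itself divisible by $2^{n-1+2l}$. This proves \eqref{eq-trace}.

Suppose that there is an $\RKK$-equivalence from $C(Y)$ to $C(Y')$. Composing it with $\pi^*$ gives $\gamma\in R(Y,Y)$ with $\det\gamma=\pm3^{2^{n-2}}$. Write $\gamma=\lambda+w$ with $\lambda\in\ZZ$ and $w\in J_1$. Modulo $2$ the operator $w$ lowers degrees. So $\lambda$ is odd and $w$ is $2$-adically topologically nilpotent. The $2$-adic logarithm gives
$$2^{n-2}\log3=\log\det\gamma=2^{n-1}\log\lambda+\sum_{k\geq1}\frac{(-1)^{k+1}\tr(w^k)}{k\lambda^k}.$$
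We have $\log\lambda\in4\ZZ_2$ and $w^k\in J_k$. By \eqref{eq-trace}, the right hand side lies in $2^{n+1}\ZZ_2$. But $\log3=\log(1-4)$ has valuation $2$, so the left hand side has valuation $n$. This is a contradiction.
\end{proof}

\end{document}
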